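\documentclass[reprint,onecolumn,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{SRLE: One noise-only likelihood that matches many tailored gravitational-wave analyses at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Residual Neural Likelihood Estimation (RNLE) learns the distribution of gravitational-wave detector noise and evaluates it on the data minus a waveform. Near a blip glitch it has been reliable only when a separate network is used for each glitch offset, and weighting networks by their evidence can select a biased one.
We introduce Stationary Residual Likelihood Estimation (SRLE), which merges any list of inference methods into a single noise density. This density is the stationary distribution of a Markov chain that injects a signal, analyses it with one of the methods, and subtracts a posterior draw. The methods may use different waveforms and priors and may apply to different glitch offsets.
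For $J$ methods and $N$ independent noise segments, we prove that the expected Kullback--Leibler error of the SRLE posterior exceeds that of each method, on that method's own task, by at most $\ln J/(N+1)$. The bound holds for every noise density and does not depend on the length of the data or on the loudness of signals and glitches. Its constant cannot be lowered for any $N$.
We give an example in which all mixtures and geometric averages of the same models have arbitrarily large error, and we prove a high-probability bound and a coverage guarantee. The results are analytical and concern the amount of noise data required. The likelihood has a closed form in a case that covers the glitch-offset problem, but may be expensive to evaluate in general.
\end{abstract}

\maketitle

\section{Introduction}

In the decade since GW150914~\cite{GW150914}, the catalog of gravitational-wave (GW) signals has grown to several hundred compact binary mergers. Their properties are measured by Bayesian inference, usually with the Whittle likelihood for stationary Gaussian noise~\cite{Bilby}. Noise transients, or glitches, violate this model and can bias the inferred parameters~\cite{Lecoeuche}.

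One remedy is to fit the glitch together with the signal~\cite{BayesWave,Cheung}, for example with a parametric template~\cite{Hoy} or a prior learned from recorded glitches~\cite{Malz}. Another is to adopt a heavy-tailed likelihood~\cite{Sasli}. Simulation-based inference offers two further routes. Neural posterior estimation (NPE) trains on injections and is tied to one waveform model and prior~\cite{Dingo}. Alternatively, one can learn the noise distribution alone, with a diffusion model~\cite{Legin} or with a normalizing flow as in the RNLE method of Emma and Ashton~\cite{RNLE}. The second route yields a likelihood that can be reused with other waveforms and priors.

Emma and Ashton identified two obstacles. First, they recovered the chirp mass at all seven tested offsets from a blip glitch only when each offset had its own network. Networks trained on all offsets were sometimes biased where the Whittle likelihood was not, and they left open how to build one likelihood for all offsets. Second, retraining changed the posteriors substantially, and their evidence-weighted ensemble sometimes gave nearly all its weight to a biased network.

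In this work, we construct one residual likelihood that is as accurate as every method on a given list, each on its own task, up to $\ln J/(N+1)$ (Theorem~\ref{thm:main}). The list can contain offset-matched RNLE networks, the Whittle likelihood, and any of the methods above. None of them has to be correct, and they need not agree with one another. The remainder is optimal, including its constant (Theorem~\ref{thm:lower}). To our knowledge, no such guarantee was previously available for a learned noise likelihood.

The construction builds on two lines of work. For a single inference task, stacking combines approximate posteriors with an asymptotic guarantee~\cite{Yao}, and progressive mixtures attain the remainder $\ln J/(N+1)$~\cite{Yang,Catoni}. Their output is a posterior for that task, which need not come from any noise density. For several tasks, dependency networks turn incompatible conditional distributions into a joint one by running a Gibbs-like chain~\cite{Heckerman}; see Refs.~\cite{Schlesinger,Wu} for recent work on this problem. Denoising autoencoders define a density through a related chain~\cite{Bengio}, which our injection step follows. The closest result is due to Takabatake and Akaho~\cite{Takabatake}. For discrete variables and fixed scan probabilities, they bound a weighted \emph{average} of the conditional errors of the stationary distribution by the same average for the input conditionals. Such a bound allows an inaccurate input to spoil the task of an accurate one. We learn the scan probabilities and thereby control \emph{each} task, for arbitrary nonlinear waveforms and priors.

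We also borrow from online learning the use of a stationary distribution to control regret~\cite{Blum,Stoltz} and of experts that may abstain~\cite{Freund}. The goal of serving many tasks with one model is that of omniprediction~\cite{Gopalan}.

Section~\ref{sec:method} defines SRLE and proves the main bound. Section~\ref{sec:toy} compares it with evidence weighting in a toy model, and Section~\ref{sec:config} discusses its evaluation. Section~\ref{sec:arbitrary} compares it with tailored methods and establishes optimality. We treat glitch offsets in Section~\ref{sec:glitch}, training noise and coverage in Section~\ref{sec:noise}, and conclude in Section~\ref{sec:conclusion}.

\section{Methodology\label{sec:method}}

Let $n\in\mathbb{R}^D$ be a noise segment from one or several detectors. It has an unknown density $p$, about which we assume nothing. An \emph{analysis} $a$ consists of a waveform model $m$ and a prior $\pi$. Its data are $d=m(\theta)+n$, with $\theta\sim\pi$ independent of $n$. All maps are taken to be measurable, and identities between densities hold almost everywhere.

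A noise density $q$ defines an evidence and a posterior density relative to the prior,
\begin{equation}
\Z_q(d)=\int q\big(d-m(\theta)\big)\,\pi(\dd\theta),\qquad
\ell_q(\theta|d)=\frac{q\big(d-m(\theta)\big)}{\Z_q(d)} .
\end{equation}
The \emph{posterior error} is the Kullback--Leibler (KL) divergence between the true and the inferred posterior, averaged over events:
\begin{equation}
R_a(q)=\E\ln\frac{\ell_p(\theta|d)}{\ell_q(\theta|d)} .
\end{equation}
The joint laws of $(\theta,d)$ under $p$ and $q$ have divergence $\KL(p\|q)$, as one sees by conditioning on $\theta$. Conditioning on $d$ instead gives
\begin{equation}\label{eq:chain}
\KL(p\|q)=\KL(\Z_p\|\Z_q)+R_a(q).
\end{equation}
RNLE training minimizes the left-hand side. This bounds the posterior error, but it also counts features of the noise that have no effect on the posterior.

Suppose that all waveforms lie in a subspace $V$, such as the span of a reduced basis~\cite{Field}. Write $n=(u,v)$ with $u\in V$ and $v\in V^\perp$. Then $v$ can be read off the data, and $\ell_q$ depends only on the conditional density $q(u|v)$. Applying Eq.~\eqref{eq:chain} at fixed $v$ gives, for any $G(v)\in[0,1]$,
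\begin{equation}\label{eq:subspace}
\E\Big[G(v)\ln\frac{\ell_p(\theta|d)}{\ell_q(\theta|d)}\Big]\le \E\Big[G(v)\ln\frac{p(u|v)}{q(u|v)}\Big].
\end{equation}

\subsection{Ensemble setup}

We start from a finite or countable list of \emph{members} $j=0,1,\dots$, fixed before the training segments are seen. Each member has a \emph{gate} with values in $[0,1]$ that specifies the data to which it applies. We allow two kinds of member.

A \emph{posterior member} has its own analysis $(m_j,\pi_j)$, a gate $G_j(d)$, and an approximate posterior $\ell_j(\theta|d)\,\pi_j(\dd\theta)$ produced by any method. The error of a density $q$ on this task, and the error of the member itself, are
\begin{equation}\label{eq:Rpost}
R_j(q)=\E\Big[G_j(d)\ln\frac{\ell_p(\theta|d)}{\ell_q(\theta|d)}\Big],\qquad
\epsilon_j=\E\Big[G_j(d)\ln\frac{\ell_p(\theta|d)}{\ell_j(\theta|d)}\Big],
\end{equation}
where all quantities refer to $(m_j,\pi_j)$.

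A \emph{noise member} has its own subspace $V_j$, a gate $G_j(v)$, and a conditional density $c_j(u|v)$. In this case
\begin{equation}\label{eq:Rnoise}
R_j(q)=\E\Big[G_j(v)\ln\frac{p(u|v)}{q(u|v)}\Big],\qquad
\epsilon_j=\E\Big[G_j(v)\ln\frac{p(u|v)}{c_j(u|v)}\Big].
\end{equation}
By Eq.~\eqref{eq:subspace}, this $R_j(q)$ bounds the gated posterior error for every waveform model in $V_j$ and every prior.

Member $0$ is a noise member with $V_0=\mathbb{R}^D$, $G_0=1$, and a strictly positive density $c_0(n)$. It can be the Gaussian noise model or an RNLE flow.

\subsection{The stationary likelihood}

Each member defines a random move on noise segments. A posterior member injects a signal drawn from its prior, producing data $d$. With probability $G_j(d)$ it then subtracts a waveform drawn from its posterior, and otherwise it subtracts the injected waveform. If the initial segment has density $q$, the residual has density
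\begin{equation}\label{eq:Tpost}
(T_jq)(n)=\int\pi_j(\dd\theta)\Big\{G_j(d)\,\ell_j(\theta|d)\,\Z_q(d)+[1-G_j(d)]\,q(n)\Big\}_{d=n+m_j(\theta)} .
\end{equation}
A noise member redraws $u$ from $c_j(\cdot|v)$ with probability $G_j(v)$, so that
\begin{equation}\label{eq:Tnoise}
(T_jq)(u,v)=G_j(v)\,c_j(u|v)\int q(u',v)\,\dd u'+[1-G_j(v)]\,q(u,v).
\end{equation}
Both maps are linear in $q$ and preserve nonnegativity. They also preserve the integral of $q$. For Eq.~\eqref{eq:Tpost}, changing variables from $n$ to $d$ and integrating over $\theta$ gives $\int G_j\Z_q+\int(1-G_j)\Z_q=\int q$.

For a positive density $q$, define $r_j[q]=T_jq/q$. For the two kinds of member,
\begin{equation}\label{eq:ratio}
r_j[q](n)=\int\pi_j(\dd\theta)\Big\{G_j\frac{\ell_j(\theta|d)}{\ell_q(\theta|d)}+1-G_j\Big\}_{d=n+m_j(\theta)},
\qquad
r_j[q](n)=G_j\frac{c_j(u|v)}{q(u|v)}+1-G_j .
\end{equation}
The first expression compares the member with $q$ over all injections into the segment $n$. Although $\ell_q$ is nonlinear in $q$, the product $q\,r_j[q]$ is linear. We can therefore balance all members by solving one linear equation.

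\begin{lemma}\label{lem:pool}
For any probability vector $\lambda$ with $\lambda_0>0$, there is a strictly positive density $q_\lambda$ with $q_\lambda=\sum_j\lambda_jT_jq_\lambda$. Equivalently,
\begin{equation}\label{eq:balance}
\sum_j\lambda_j\,r_j[q_\lambda](n)=1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $S=\sum_{j\ge1}\lambda_jT_j$ and
\begin{equation}\label{eq:series}
q_\lambda=\lambda_0\sum_{k=0}^\infty S^kc_0 .
\end{equation}
The $k$th term is nonnegative with integral $\lambda_0(1-\lambda_0)^k$. Hence $q_\lambda$ is a density and $q_\lambda\ge\lambda_0c_0>0$. Monotone convergence gives $q_\lambda=\lambda_0c_0+Sq_\lambda$, and $c_0=T_0q_\lambda$.
\end{proof}

\subsection{Training and accuracy}

Choose initial weights $w_j>0$ that sum to one, and let $n_1,\dots,n_N$ be independent segments from $p$. Starting from $\lambda_1=w$, SRLE makes one pass through the segments:
\begin{equation}\label{eq:update}
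q_t=q_{\lambda_t},\qquad \lambda_{t+1,j}=\lambda_{t,j}\,r_j[q_t](n_t).
\end{equation}
Almost surely, the new weights sum to one by Eq.~\eqref{eq:balance} and $\lambda_{t+1,0}>0$. The output is the normalized geometric mean
\begin{equation}\label{eq:output}
\hat q\propto\prod_{t=1}^{N+1}q_t^{1/(N+1)} .
\end{equation}
The product is integrable because it lies below the arithmetic mean. As in RNLE, the likelihood of an observation is $\hat q(d-m(\theta))$. Given the members and the ordered segments, $\hat q$ involves no random seed and no optimization.

\begin{theorem}\label{thm:main}
For every noise density $p$, every $N\ge0$, and every member $j$,
\begin{equation}\label{eq:main}
\E\,R_j(\hat q)\le\epsilon_j+\frac{\ln(1/w_j)}{N+1},
\end{equation}
where the expectation is over the training segments. For $J$ members with equal weights, the remainder is $\ln J/(N+1)$.
\end{theorem}

\begin{proof}
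Fix $j$ and assume $\epsilon_j<\infty$, since otherwise there is nothing to prove. Let $e(q;n)$ and $e_*(n)$ be the integrands of $R_j(q)$ and $\epsilon_j$ in Eq.~\eqref{eq:Rpost} or~\eqref{eq:Rnoise}, averaged over $\theta$ at fixed $n$ in the case of a posterior member. Thus $R_j(q)=\E\,e(q;n)$ and $\epsilon_j=\E\,e_*(n)$. The negative part of each integrand has mean at most one, because $\max(\ln x,0)\le x$ and the reciprocal density ratio has mean at most one. All expectations below are therefore defined, and $e_*$ is integrable.

Apply Jensen's inequality to Eq.~\eqref{eq:ratio}, over $\theta$ and over the two outcomes of the gate. For a posterior member this gives $\ln r_j[q](n)\ge\int G_j\ln(\ell_j/\ell_q)\,\dd\pi_j$. For a noise member it gives $\ln r_j[q](n)\ge G_j\ln[c_j(u|v)/q(u|v)]$. In both cases,
\begin{equation}\label{eq:jensen}
e(q;n)\le e_*(n)+\ln r_j[q](n).
\end{equation}

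For the proof only, draw one more segment $n_{N+1}$ and make one more update. The ratios telescope:
\begin{equation}\label{eq:telescope}
\sum_{t=1}^{N+1}\ln r_j[q_t](n_t)=\ln\frac{\lambda_{N+2,j}}{w_j}\le\ln\frac1{w_j}.
\end{equation}
Sum Eq.~\eqref{eq:jensen} over the pairs $(q_t,n_t)$ and take expectations. Since $q_t$ is independent of $n_t$,
\begin{equation}\label{eq:sum}
\sum_{t=1}^{N+1}\E\,R_j(q_t)\le(N+1)\,\epsilon_j+\ln\frac1{w_j}.
\end{equation}

Finally, let $\bar q$ be the unnormalized product in Eq.~\eqref{eq:output}. H\"older's inequality gives $\Z_{\bar q}\le\prod_t\Z_{q_t}^{1/(N+1)}$. The normalization cancels from the posterior, so $\ell_{\hat q}\ge\prod_t\ell_{q_t}^{1/(N+1)}$. The same inequality for the integral over $u$ gives $\hat q(u|v)\ge\prod_tq_t(u|v)^{1/(N+1)}$. Consequently
\begin{equation}\label{eq:convex}
R_j(\hat q)\le\frac1{N+1}\sum_{t=1}^{N+1}R_j(q_t),
\end{equation}
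and Eq.~\eqref{eq:sum} completes the proof.
\end{proof}

\section{Results: toy model\label{sec:toy}}

Weighting posteriors by their evidence, as in Ref.~\cite{RNLE}, is the same as using the equal mixture of the noise densities. Equation~\eqref{eq:chain} shows how this can fail. When $\KL(p\|q)$ is finite, it reads
\begin{equation}\label{eq:evidence}
\E\ln\frac{\Z_q(d)}{\Z_p(d)}=R_a(q)-\KL(p\|q).
\end{equation}
Of two networks with the same expected loss on noise, the one with the higher expected log-evidence has the \emph{larger} posterior error, by exactly the same amount. A modelling error that resembles a signal is partly absorbed by $\theta$, which restores the evidence and biases the posterior. This is a possible explanation of the behavior reported in Ref.~\cite{RNLE}, although we have not examined those networks.

For an explicit case, take $D=2$ and white noise with a fixed glitch, $p=\mathcal N(g,I)$ with $g=(b,b)$ and $b>0$. Analysis $a\in\{1,2\}$ has $m(\theta)=\theta\,\mathbf e_a$ and $\theta\sim\mathcal N(0,1)$, where $\mathbf e_a$ is a coordinate vector. Consider the three noise models
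\begin{equation}
c_0=\mathcal N(0,I),\qquad c_1=\mathcal N(b\,\mathbf e_1,I),\qquad c_2=\mathcal N(b\,\mathbf e_2,I).
\end{equation}
The first ignores the glitch, and each of the others has learned one of its components.

For $q=\mathcal N(g+\delta,I)$, let $\delta_\parallel$ and $\delta_\perp$ be the components of $\delta$ along and across $\mathbf e_a$. The posterior has variance $1/2$ and is displaced by $-\delta_\parallel/2$, so
\begin{equation}\label{eq:toy}
R_a(q)=\frac{\delta_\parallel^2}{4},\qquad \KL(\Z_p\|\Z_q)=\frac{\delta_\parallel^2}{4}+\frac{\delta_\perp^2}{2}.
\end{equation}
In analysis 1, the model $c_1$ gives the exact posterior and $c_2$ has error $b^2/4$. Yet the mean log-Bayes factor favors $c_2$ by $b^2/4$. In analysis 2 the roles are exchanged. No choice of weights repairs both analyses.

\begin{proposition}\label{prop:toy}
Let $\omega$ be any probability vector. The mixture $q=\sum_i\omega_ic_i$ has $\max_aR_a(q)\ge b^2/4-b-\ln3$. The geometric average $q\propto\prod_ic_i^{\omega_i}$ has $\max_aR_a(q)\ge b^2/16$. SRLE built from the same three models has $\E R_a(\hat q)\le\ln3/(N+1)$ in both analyses.
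\end{proposition}

\begin{proof}
The errors in the means are $\delta_0=(-b,-b)$, $\delta_1=(0,-b)$, and $\delta_2=(-b,0)$. For the mixture, let $i$ maximize $\kappa_i=\ln\omega_i-|\delta_i|^2/2$. With $z=n-g$ and $x^-=\max(-x,0)$,
\[
\ln\frac{q(n)}{p(n)}=\ln\sum_k e^{\kappa_k+\delta_k\cdot z}\le\kappa_i+\ln3+b\,(z_1^-+z_2^-).
\]
Since $\E(z_1^-+z_2^-)=\sqrt{2/\pi}<1$, we have $\KL(p\|q)\ge-\kappa_i-\ln3-b$. Choose $a$ with $\delta_i\cdot\mathbf e_a=-b$. From $\Z_q\ge\omega_i\Z_{c_i}$ and Eq.~\eqref{eq:toy}, $\KL(\Z_p\|\Z_q)\le-\kappa_i-b^2/4$. Equation~\eqref{eq:chain} now gives the first claim.

The geometric average is $\mathcal N(g+\delta,I)$ with $\delta=-b\,(\omega_0+\omega_2,\ \omega_0+\omega_1)$. One component has magnitude at least $b/2$, and Eq.~\eqref{eq:toy} gives the second claim.

For the third, apply Theorem~\ref{thm:main} to three members: $c_0$, the posterior of $c_1$ in analysis 1, and the posterior of $c_2$ in analysis 2.
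\end{proof}

At $b=10$ the glitch has a signal-to-noise ratio of about $14$. The two lower bounds are then $13.9$ and $6.25$ nats, however much data is used to choose $\omega$. They also cover the selection of a single model by its training or validation loss. The SRLE bound is $0.011$ nats with $100$ segments.

\section{Configuring SRLE for GW analysis\label{sec:config}}

\subsection{Members with a common signal subspace}

Suppose that all members $j\ge1$ are noise members with the same subspace $V$, for instance flows for $u$ that take $v$ as context. Integrating the stationarity equation over $u$ shows that $q_\lambda$ and $c_0$ have the same marginal in $v$. Substituting this in Eq.~\eqref{eq:Tnoise} and solving gives
\begin{equation}\label{eq:closed}
q_\lambda(u,v)=c_0(v)\,\frac{\sum_{j\ge0}\lambda_jG_j(v)\,c_j(u|v)}{\sum_{j\ge0}\lambda_jG_j(v)} .
\end{equation}
In this case Eq.~\eqref{eq:update} reduces to the specialist update of Ref.~\cite{Freund} and needs no injections. If $c_0$ is Gaussian, its marginal and conditional are explicit. One evaluation of $\hat q$, up to a constant that cancels from posteriors and Bayes factors, then costs one call to each member and $O(NJ)$ arithmetic operations.

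\subsection{General members}

When all $\ell_j$ and $c_j$ are positive and can be evaluated, $q_\lambda(n)$ has an unbiased Monte Carlo estimate. Apply the move of member $j$ to $n$, obtaining $n'$, and assign it a weight $W$:
\begin{itemize}
\item $W=\ell_j(\theta|d)/\ell_j(\theta'|d)$ if $\theta$ was injected and a posterior draw $\theta'$ was subtracted;
\item $W=c_j(u|v)/c_j(u'|v)$ if $u$ was redrawn as $u'$;
\item $W=1$ if the gate stayed closed.
\end{itemize}
Integrating over $\theta'$ or $u'$ shows that $\E[Wq(n')]=(T_jq)(n)$. Now start at $n$, apply moves with $j$ drawn from $\lambda$, and stop as soon as $j=0$ is drawn. By Eq.~\eqref{eq:series},
\begin{equation}
q_\lambda(n)=\E\Big[c_0(n_{\rm final})\prod W\Big].
\end{equation}
The variance can be large when members disagree, and the walk is long when $\lambda_0$ is small. We claim no bound on the computing time.

One may instead replace each $q_t$ by a positive approximation that depends only on earlier segments, and divide the update by $\Lambda_t=\sum_j\lambda_{t,j}r_j[q_t](n_t)$. The right-hand side of Eq.~\eqref{eq:telescope} then gains $\sum_t\ln\Lambda_t$. Theorem~\ref{thm:main} holds with the average of $\E\ln\Lambda_t$ added, provided these expectations are finite. The effect of the approximation can thus be monitored during training.

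\section{Analysing signals in arbitrary noise\label{sec:arbitrary}}

\subsection{Comparison with tailored methods}

A method trained for one analysis can ignore irrelevant features of the noise. One might therefore expect it to need far fewer segments than any reusable noise model. Theorem~\ref{thm:main} limits this advantage to a factor of two and a logarithmic remainder.

\begin{corollary}\label{cor:tailored}
For each of $K$ analyses, take any procedure that turns $N$ noise segments and arbitrarily many injections into an approximate posterior. Let $\rho_a(p)$ be its expected posterior error. From $2N$ segments, SRLE produces one noise density such that, for every $p$ and every one of these analyses,
\begin{equation}
\E R_a(\hat q)\le\rho_a(p)+\frac{\ln(K+1)}{N+1}.
\end{equation}
If $c_0$ is an RNLE flow trained on the first $N$ segments, the same density also satisfies
\begin{equation}\label{eq:keep}
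\E\,\KL(p\|\hat q)\le\E\,\KL(p\|c_0)+\frac{\ln(K+1)}{N+1}.
\end{equation}
\end{corollary}

\begin{proof}
Train the procedures on the first $N$ segments and list them as members with $G_j=1$. Apply Theorem~\ref{thm:main} to the other $N$ segments, conditionally on the first $N$, and take expectations.
\end{proof}

The tailored procedures may be minimax optimal over a chosen class of noise distributions. One residual likelihood then attains all of their rates, up to the stated remainder, even if $p$ itself cannot be estimated accurately. For analyses outside the list, Eqs.~\eqref{eq:chain} and~\eqref{eq:keep} retain the bound that the RNLE training loss provides.

\subsection{Dependence on the number of noise segments}

The remainder in Theorem~\ref{thm:main} is unavoidable. This is so even when one member is exact and the method is not required to produce a noise density.

\begin{theorem}\label{thm:lower}
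Let $N\ge0$ and $\eta>0$, and consider either of the following cases:
\begin{enumerate}
\item[(i)] $J=s^{N+1}$ for a prime $s>N$, and $\kappa=(1-1/s)^N$;
\item[(ii)] $J=s^k$ for integers $s\ge2$ and $1\le k\le N+1$, and $\kappa=1/e$.
\end{enumerate}
There are an analysis and $J$ noise distributions, each consisting of white Gaussian noise plus an independent glitch, with the following property. Every procedure that turns $N$ segments into a posterior has expected error at least
\begin{equation}
\kappa\,\frac{\ln J}{N+1}-\eta
\end{equation}
under one of these distributions.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. If the $J$ true posteriors are listed as members and $w_0\to0$, the bound of Theorem~\ref{thm:main} tends to $\ln J/(N+1)$. Case (i) with $s\to\infty$ therefore shows that the constant one is optimal for every $N$. Case (ii) shows that the bound is within a factor $e$ of optimal for short lists as well.

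\section{Analysing signals around a glitch\label{sec:glitch}}

We return to the problem left open in Ref.~\cite{RNLE}. Let $p$ describe segments that contain a glitch at a random offset from the trigger time. Let a flag $F(d)\in\{1,\dots,K\}$ assign an offset bin to the data, and put $P_k=\Pr(F=k)>0$. Any function of the data may be used, and it need not identify the offset correctly. Let $\ell_k$ be the posterior of the network trained for bin $k$.

\begin{corollary}\label{cor:offset}
SRLE gives a single likelihood such that, for every bin $k$,
\begin{equation}\label{eq:offset}
\E\Big[\ln\frac{\ell_p}{\ell_{\hat q}}\,\Big|\,F=k\Big]\le\E\Big[\ln\frac{\ell_p}{\ell_k}\,\Big|\,F=k\Big]+\frac{\ln(K+1)}{P_k\,(N+1)} .
\end{equation}
Suppose instead that the networks are conditional densities $c_k(u|v)$ on a common subspace $V$ and that $F$ depends only on $v$. Then the likelihood is given explicitly by Eqs.~\eqref{eq:output} and~\eqref{eq:closed}. It satisfies Eq.~\eqref{eq:offset} for all waveform models in $V$ and all priors, with the first term on the right replaced by $\E[\ln\{p(u|v)/c_k(u|v)\}\mid F=k]$.
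\end{corollary}

\begin{proof}
Give member $k$ the gate $\mathbf 1\{F=k\}$, apply Theorem~\ref{thm:main}, and divide by $P_k$. For the second statement, also use Eq.~\eqref{eq:subspace}.
\end{proof}

If the flag is always correct, the benchmark in Eq.~\eqref{eq:offset} is the offset-matched analysis that performed best in Ref.~\cite{RNLE}. We may also list, in every bin, several training seeds, the Whittle posterior, and the posteriors of Refs.~\cite{Hoy,Malz,Sasli}. Only the logarithm changes, and SRLE then matches the best of them in each bin. In particular, its expected error cannot exceed the Whittle error in any bin by more than the remainder.

To compare with the accuracy criterion of Ref.~\cite{RNLE}, recall that the Jensen--Shannon (JS) divergence of $P$ and $Q$ is the minimum over $M$ of $[\KL(P\|M)+\KL(Q\|M)]/2$. Taking $M=Q$ bounds it by $\KL(P\|Q)/(2\ln2)$ bits, and the same bound holds for every marginal. For seven equally likely bins, the remainder in Eq.~\eqref{eq:offset} adds $10.5/(N+1)$ bits to this bound. This is below the threshold of $0.003$ used in Ref.~\cite{RNLE} once $N\ge3500$. The segments must be independent of one another and of those used to train the networks, so repeated copies of a glitch do not count.

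\section{Investigating training noise and coverage\label{sec:noise}}

\subsection{Variation between training sets}

Theorem~\ref{thm:main} averages over training sets. To control an individual training run, we damp the update, following the midpoint device of Ref.~\cite{Hoeven} (see also Ref.~\cite{Compton}). For $N\ge1$ and $t=1,\dots,N$, set
\begin{equation}\label{eq:damped}
\mu_t=\frac{N\lambda_t+w}{N+1},\qquad q_t=q_{\mu_t},\qquad
\lambda_{t+1,j}\propto\lambda_{t,j}\,\frac{1+r_j[q_t](n_t)}{2},
\end{equation}
with $\lambda_1=w$. Let $\tilde q$ be the normalized geometric mean of $q_1,\dots,q_N$.

\begin{theorem}\label{thm:prob}
For every $p$ and every $\delta\in(0,1)$, with probability at least $1-\delta$, all members simultaneously satisfy
\begin{equation}
R_j(\tilde q)\le\epsilon_j+\frac1N\Big[1+2\Big(2+\ln\frac{N+1}{w_j}\Big)\ln\frac1{w_j\delta}\Big].
\end{equation}
\end{theorem}

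The proof is in Appendix~\ref{app:prob}. No bound on likelihood ratios is assumed, so arbitrarily loud glitches and badly trained members are allowed. If several seeds are listed for a task, a poor seed affects the bound for a good one only through its share of the initial weight.

\subsection{Coverage when all members are inaccurate}

The preceding bounds are relative to the members. Repeating SRLE also yields a coverage guarantee that needs no accurate member. We list recalibrated versions of the previous output, in the spirit of multicalibration~\cite{Multical}.

A \emph{test} consists of an analysis and a statistic $\psi_q(\theta,d)\in[0,1]$, which may depend on the likelihood under test. Its discrepancy is
\begin{equation}
\Delta(q)=\E\,\psi_q(\theta,d)-\E\,\psi_q(\theta',d),
\end{equation}
where $\theta$ is the true parameter and $\theta'$ is drawn from the posterior of $q$. If $\psi_q$ is the indicator of a credible interval, $\Delta$ is the actual minus the nominal coverage. This is the deviation from the diagonal at one point of a probability--probability plot.

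Take $J$ members and $K$ tests. Run SRLE for $M$ rounds, each with $N\ge1$ new segments and equal initial weights, and call the outputs $q^{(1)},\dots,q^{(M)}$. The first round uses the $J$ members. Round $k+1$ uses them together with the posteriors
\begin{equation}\label{eq:tilt}
\ell^{\tau}(\theta|d)\propto\ell_{q^{(k)}}(\theta|d)\exp\big[\tau\,\psi_{q^{(k)}}(\theta,d)\big],
\qquad \tau\in\{4i/N:\ i=-N,\dots,N\},
\end{equation}
for every test, each with gate one. Let $q^*$ be the output of a round chosen uniformly at random.

\begin{theorem}\label{thm:coverage}
Put $\eta=\ln[J+K(2N+1)]/(N+1)+1/(2N^2)$. Then $\E R_j(q^*)\le\epsilon_j+\eta$ for each original member. If the analysis of a test has an original posterior member with gate one and error $\epsilon<\infty$, then
\begin{equation}
\E\,\Delta(q^*)^2\le\frac{\epsilon}{2M}+\eta .
\end{equation}
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:main}, applied conditionally on the earlier rounds. For the second, fix a test with analysis $a$, and write $R_k=R_a(q^{(k)})$ and $\Delta_k=\Delta(q^{(k)})$. Hoeffding's lemma states that $\ln\E e^{\tau X}\le\tau\E X+\tau^2/8$ for $X\in[0,1]$. Applied to the normalization in Eq.~\eqref{eq:tilt}, it bounds the error of $\ell^\tau$ by
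\[
R_k-\tau\Delta_k+\frac{\tau^2}{8}=R_k-2\Delta_k^2+\frac{(\tau-4\Delta_k)^2}{8}.
\]
Since $|\Delta_k|\le1$, some listed $\tau$ lies within $2/N$ of $4\Delta_k$. Theorem~\ref{thm:main} for round $k+1$ therefore gives
\[
\E R_{k+1}\le\E R_k-2\,\E\Delta_k^2+\eta .
\]
Sum over $k=1,\dots,M$, introducing round $M+1$ for the proof only. Using $R_{M+1}\ge0$ and $\E R_1\le\epsilon+\eta$, we obtain $2\sum_k\E\Delta_k^2\le\epsilon+(M+1)\eta$. Dividing by $2M$ proves the claim.
\end{proof}

The prior itself can serve as the required member whenever the mutual information between $\theta$ and $d$ is finite. With $M=N$ and $N_{\rm tot}=N^2$ segments in total, the root-mean-square coverage error decreases as $N_{\rm tot}^{-1/4}$ up to a logarithmic factor, in any dimension $D$. We do not claim that this exponent is optimal.

\section{Conclusion\label{sec:conclusion}}

We have shown that one residual likelihood can match many inference methods at once, each with its own waveform model, prior, and range of glitch offsets. The excess posterior error is at most $\ln J/(N+1)$ for every noise density, and no procedure can guarantee a smaller constant. This gives a construction, with an error bound, of the single likelihood called for in Ref.~\cite{RNLE}. It also provides a replacement for evidence weighting, whose error can remain arbitrarily large with unlimited training data.

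The results have three limitations. First, the errors are averages over events within a task and do not certify an individual posterior. Second, the training segments must be independent and share the distribution of the noise around the event, so drifts of the detector are not covered. Third, outside the closed form of Eq.~\eqref{eq:closed}, we have bounded the amount of noise data and not the computing time. We have not implemented the method. Applying the closed form to the blip data of Ref.~\cite{RNLE} is a natural first test.

\appendix

\section{Proof of the lower bound\label{app:lower}}

Let $\mathcal F$ be a family of $J$ functions from a finite set of integers to $\{0,\dots,s-1\}$, and let $x$ be a random element of that set. Both are specified below. For $f\in\mathcal F$, define the noise and the waveform in $\mathbb{R}^2$ by
\[
n=A\,\big(x,f(x)\big)+z,\qquad m(\theta)=A\,(0,\theta),
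\]
where $z\sim\mathcal N(0,I)$ and $\theta$ is uniform on $\{1,\dots,L\}$. Draw $f$ uniformly from $\mathcal F$, and let $\mathcal S$ denote the $N$ training segments.

Cross-entropy is at least entropy. Averaged over $f$, the error of any procedure is therefore at least
\begin{equation}\label{eq:entropy}
H(\theta\mid d,\mathcal S)-H(\theta\mid d,f),
\end{equation}
where $H$ is the Shannon entropy. Rounding $d/A$ recovers $x$ and $y=\theta+f(x)$ with probability tending to one as $A\to\infty$. By Fano's inequality, the second term in Eq.~\eqref{eq:entropy} then tends to zero.

Let $Y$ consist of $x$ and the noiseless training pairs $(x_t,f(x_t))$. The pair $(d,\mathcal S)$ is obtained from $(Y,y)$ by scaling and adding independent noise. Hence
\begin{align*}
H(\theta\mid d,\mathcal S)&\ge H(\theta\mid Y,y)=H(f(x)\mid Y,y)\\
&=H(f(x)\mid Y)-H(y\mid Y)+\ln L\\
&\ge H(f(x)\mid Y)-\ln\frac{L+s-1}{L}.
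\end{align*}
Here we used $H(y\mid Y,f(x))=\ln L$ and the fact that $y$ takes at most $L+s-1$ values. Choosing first $L$ and then $A$ large makes Eq.~\eqref{eq:entropy} at least $H(f(x)\mid Y)-\eta$.

In case (i), let $\mathcal F$ be the polynomials of degree at most $N$ modulo $s$, and let $x$ be uniform on $\{0,\dots,s-1\}$. By interpolation, the values of $f$ at any $N+1$ distinct points are independent and uniform. With probability $(1-1/s)^N$, the point $x$ differs from all $x_t$, and $f(x)$ is then uniform given $Y$. Thus
\[
H(f(x)\mid Y)\ge(1-1/s)^N\ln s=(1-1/s)^N\frac{\ln J}{N+1}.
\]

In case (ii), let $\mathcal F$ contain all functions on $\{0,1,\dots,k\}$ with $f(0)=0$. Give each of $1,\dots,k$ probability $1/(N+1)$, and give the remaining probability to $x=0$. The value $f(x)$ is uniform given $Y$ whenever $x$ is nonzero and differs from all $x_t$. Thus
\[
H(f(x)\mid Y)\ge\frac{k}{N+1}\Big(1-\frac1{N+1}\Big)^N\ln s\ge\frac{\ln J}{e\,(N+1)},
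\]
with the convention $0^0=1$. In both cases some $f$ has an error at least as large as the average, which proves Theorem~\ref{thm:lower}.

\section{Proof of the high-probability bound\label{app:prob}}

Fix $j$ with $\epsilon_j<\infty$, and put
\[
r_t=r_j[q_t](n_t),\qquad Y_t=\ln\frac{1+r_t}{2},\qquad B=\ln\frac{N+1}{w_j},\qquad \beta=\frac1{1+B}.
\]
Equation~\eqref{eq:balance} for the weights $\mu_t$ gives $r_t\le e^B$ and $\sum_i\lambda_{t,i}\,r_i[q_t](n_t)\le1+1/N$. The normalizing constant in Eq.~\eqref{eq:damped} is therefore at most $1+1/(2N)$. Telescoping as in Eq.~\eqref{eq:telescope},
\begin{equation}\label{eq:Ysum}
\sum_{t=1}^NY_t\le\ln\frac1{w_j}+\frac12 .
\end{equation}

We next show that
\begin{equation}\label{eq:scalar}
\Big(\frac{1+r}{2}\Big)^{-\beta}\le1-\frac\beta2\ln r\qquad\text{for }0<r\le e^B .
\end{equation}
Put $x=\frac12\ln r\le B/2$, so that $(1+r)/2=e^x\cosh x$. The claim is that
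\[
h(x)=\ln(1-\beta x)+\beta x+\beta\ln\cosh x\ge0 .
\]
We have $h(0)=0$ and $h'(x)=\beta\,[\tanh x-x/(1+B-x)]$. On the stated range, $1+B-x\ge1+|x|$. Also $|\tanh x|\ge|x|/(1+|x|)$, which is equivalent to $e^{2|x|}\ge1+2|x|$. Hence $x\,h'(x)\ge0$, and Eq.~\eqref{eq:scalar} follows.

Let $a_t$ be the mean of $\ln r_t$ given the earlier segments. Equation~\eqref{eq:jensen} shows that $r_t>0$ almost surely and that $R_j(q_t)\le\epsilon_j+a_t$. In particular, $-\epsilon_j\le a_t\le B$. By Eq.~\eqref{eq:scalar},
\[
\E\big[e^{-\beta Y_t}\mid n_1,\dots,n_{t-1}\big]\le1-\beta a_t/2\le e^{-\beta a_t/2}.
\]
Iterating gives $\E\exp[\beta\sum_t(a_t/2-Y_t)]\le1$. By Markov's inequality and Eq.~\eqref{eq:Ysum}, with probability at least $1-w_j\delta$,
\[
\sum_{t=1}^Na_t\le1+2\ln\frac1{w_j}+2(1+B)\ln\frac1{w_j\delta}\le1+2(2+B)\ln\frac1{w_j\delta}.
\]
The argument for Eq.~\eqref{eq:convex} gives $R_j(\tilde q)\le\epsilon_j+N^{-1}\sum_ta_t$. A union bound over the members, using $\sum_jw_j=1$, proves Theorem~\ref{thm:prob}.

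\end{document}
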